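\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\e{{\rm e}}
\def\Id{{\rm Id}}
\def\Im{{\rm Im}}
\def\Re{{\rm Re}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Z{{\mathcal Z}}
\def\ol{\overline}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Wigner invariance of generalised Hagedorn wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
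By a theorem of Dietert, Keller and Troppmann, the Wigner transform turns two
generalised Hagedorn wave packets into one such wave packet in twice as many
variables. We derive this theorem from a single identity for first order
differential operators. Applied to the lowering operators, the identity
determines the ground state in phase space, and applied to the raising operators
it produces all excited states. The argument needs neither generating functions
nor the Fourier transform of a Gaussian, and it also covers two wave packets with
different Lagrangian frames.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Hagedorn wave packets extend the Hermite functions to several variables and
complex width matrices; see \cite{H98}. In the generalised form of \cite{DKT17}
they depend on two Lagrangian frames,
\[
\phi_k[Z,Y]=\tfrac1{\sqrt{k!}}\,(A^\dagger[Y])^k\phi_0[Z],\qquad k\in\N^d .
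\]
The frame $Z$ fixes the Gaussian $\phi_0[Z]$, and the frame $Y$ fixes the raising
operator $A^\dagger[Y]$. Hagedorn's orthonormal basis is the case $Y=Z$, while
unequal frames are motivated by non-Hermitian quantum dynamics, see \cite{LST18}.

The Wigner functions of Hermite functions are classical, see \cite{F89,Th93}.
For $Y=Z$, Lasser and Troppmann \cite{LT14} computed those of the Hagedorn wave
packets, once by a polynomial sum rule and once by metaplectic operators. Dietert,
Keller and Troppmann \cite[Theorem~11]{DKT17} then found that, for any $Z$ and $Y$,
the Wigner functions are themselves generalised wave packets on $\R^{2d}$. Their
proof determines the polynomial prefactors, sums them to a generating function,
evaluates a complex Gaussian integral with $2d$ additional parameters, rewrites the
exponent in terms of lifted frames, and compares Taylor coefficients.

The purpose of this note is to prove their theorem without this calculation. We
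observe that the Wigner transform intertwines $A^\dagger[U]$ with the operator of
the lifted matrix for \emph{every} $U\in\C^{2d\times d}$, and that lifting commutes
with complex conjugation. For $U=\ol Z$ it follows that the Wigner function of
$\phi_0[Z]$ is annihilated by the lifted lowering operator, so that it is a multiple
of the lifted ground state. For $U=Y$ one obtains all other wave packets. The only
integral that we evaluate on the way to Theorem~\ref{thm:main} is
$\int|\phi_0|^2=1$, and polynomials enter only when the result is written out
explicitly.

The individual tools are known. The action of position and momentum on Wigner
functions goes back to Bopp \cite{B56}. Closest to our argument are the phase space
ladders in \cite[Theorem~1.3.3]{Th93}, \cite[Theorem~2]{LT14} and \cite{LL20}, which
concern Hermite functions or the case $Y=Z$, and where the Wigner function of the
Gaussian comes from a separate computation. Finding a ground state in phase space
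from annihilation equations is familiar for the harmonic oscillator, see
\cite{CFZ98}, and Hagedorn \cite{H98} used ladder operators to compute the Fourier
transform of his wave packets. Our contribution is to show that one ladder identity
carries the whole of the general theorem, ground state included. Wave packets in
phase space are also treated in the dissertations \cite{K15,T17}, whose proofs we
have not been able to compare with ours.

\subsection{Outline}
Chapter~\ref{sec:packets} defines the wave packets and draws two consequences from
the product rule. Chapter~\ref{sec:phase} contains the ladder identity and the proof
of the theorem. None of the proofs relies on a result from the works cited above.
In Chapter~\ref{sec:example} we use an example to settle a phase convention and a
misprinted sign in \cite{DKT17}. The appendix treats two different pairs of frames.

\section{Wave packets and ladder operators}\label{sec:packets}

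We fix $\eps>0$ and omit it from the notation. The dimension is called $n$ in this
chapter, since we need both $n=d$ and $n=2d$ later on. In every dimension we write
\[
\Omega=\begin{pmatrix}0&-\Id\\ \Id&0\end{pmatrix},\qquad
\Omega^T=\Omega^{-1}=-\Omega ,
\]
and $(Q;P)$ denotes the matrix with upper block $Q$ and lower block $P$.

\subsection{Frames and Gaussians}

\begin{definition}
A \emph{normalised Lagrangian frame} is a matrix $Z\in\C^{2n\times n}$ with
\[
Z^T\Omega Z=0\qquad\text{and}\qquad \tfrac i2Z^*\Omega Z=\Id .
\]
\end{definition}

For $Z=(Q;P)$ these conditions read $Q^TP=P^TQ$ and $Q^*P-P^*Q=2i\,\Id$. By the
second one, $Qv=0$ forces $|v|^2=0$, so $Q$ is invertible. The first one then says
that $C=PQ^{-1}$ is symmetric, and the second one that $\Im\,C=(QQ^*)^{-1}$. Hence
the \emph{ground state}
\begin{equation}\label{eq:ground}
\phi_0[Z](x)=(\pi\eps)^{-n/4}\,|\det Q|^{-1/2}\exp\big(\tfrac i{2\eps}x^TCx\big)
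\end{equation}
is an even Schwartz function. It has $L^2$ norm one, because $|\phi_0[Z]|^2$ is the
normal density with covariance $\frac\eps2QQ^*$. The customary prefactor
$\det(Q)^{-1/2}$ differs from ours by a constant phase, which we discuss in
\S\ref{sec:ex-phase}.

\subsection{Raising and lowering}

Let $\widehat z=(\widehat q;\widehat p)=(x;-i\eps\nabla_x)$. To an arbitrary matrix
$U=(U_1;U_2)\in\C^{2n\times n}$ we assign the vector of $n$ operators
\begin{equation}\label{eq:A}
A^\dagger[U]=\tfrac i{\sqrt{2\eps}}\,U^*\Omega\widehat z
=\tfrac1{\sqrt{2\eps}}\big(iU_2^*x-\eps U_1^*\nabla_x\big).
\end{equation}

\begin{definition}[Wave packets]\label{def:packets}
For normalised Lagrangian frames $Z,Y\in\C^{2n\times n}$ and $k\in\N^n$, the
\emph{generalised Hagedorn wave packet} of index $k$ is
\[
\phi_k[Z,Y]=\tfrac1{\sqrt{k!}}\,A_1^\dagger[Y]^{k_1}\cdots A_n^\dagger[Y]^{k_n}\,\phi_0[Z].
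\]
\end{definition}

Since $\eps\nabla\phi_0[Z]=iCx\,\phi_0[Z]$ and $U_2^*-U_1^*C=U^*\Omega ZQ^{-1}$, the
product rule gives
\begin{equation}\label{eq:product}
A^\dagger[U]\big(f\phi_0[Z]\big)
=\tfrac1{\sqrt{2\eps}}\big(iU^*\Omega ZQ^{-1}x\,f-\eps U_1^*\nabla f\big)\,\phi_0[Z]
\end{equation}
for every smooth function $f$. The first consequence is the standard
characterisation of the ground state by the lowering operator $-A^\dagger[\ol Z]$;
compare \cite[\S3]{LST18}.

\begin{lemma}[Lowering operator]\label{lem:kernel}
Let $Z$ be a normalised Lagrangian frame. A smooth function $F$ on $\R^n$ satisfies
$A^\dagger[\ol Z]F=0$ if and only if it is a constant multiple of $\phi_0[Z]$.
\end{lemma}

\begin{proof}
Write $F=f\phi_0[Z]$ and take $U=\ol Z$ in \eqref{eq:product}. As $Z^T\Omega Z=0$,
the equation becomes $Q^T\nabla f=0$, and $Q$ is invertible.
\end{proof}

\subsection{Polynomial prefactor}

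The second consequence, a version of \cite[Proposition~4]{DKT17}, is needed only for
the explicit formula in Theorem~\ref{thm:main}. For a symmetric matrix
$M\in\C^{n\times n}$ let $b=2u-M\nabla_u$ act on polynomials in $u\in\C^n$. Its
components commute, since $[b_j,b_m]=2M_{mj}-2M_{jm}$, and we set $q_k^M=b^k1$. From
$[\partial_m,b_j]=2\delta_{mj}$ we get $\partial_mq_k^M=2k_mq^M_{k-e_m}$, and thus
\[
q_0^M=1,\qquad q^M_{k+e_j}=2u_j\,q_k^M-2\sum_{m=1}^nM_{jm}k_m\,q^M_{k-e_m},
\]
where terms with $k_m=0$ vanish. This is the recursion that defines $q_k^M$ in
\cite{DKT17}.

\begin{lemma}[Prefactor]\label{lem:prefactor}
Let $Z=(Q;P)$ and $Y=(X;K)$ be normalised Lagrangian frames, and put
\begin{equation}\label{eq:BM}
B=\tfrac i2Z^*\Omega Y,\qquad M=B^*Q^{-1}\ol X .
\end{equation}
Then $M$ is symmetric, and for all $k\in\N^n$
\[
\phi_k[Z,Y](x)=\frac1{\sqrt{2^{|k|}k!}}\;
q_k^M\big(\tfrac1{\sqrt\eps}B^*Q^{-1}x\big)\,\phi_0[Z](x).
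\]
\end{lemma}

\begin{proof}
We have $B^*=\frac i2Y^*\Omega Z$. Hence $M=\frac i2(K^*\ol X-X^*C\ol X)$, which is
symmetric because $K^TX$ and $C$ are. For a polynomial $q$ and
$u=\eps^{-1/2}B^*Q^{-1}x$, equation \eqref{eq:product} and the chain rule yield
\[
A^\dagger[Y]\big(q(u)\phi_0[Z]\big)
=\tfrac1{\sqrt2}\big(2u\,q(u)-M^T\nabla q(u)\big)\phi_0[Z]
=\tfrac1{\sqrt2}(bq)(u)\,\phi_0[Z].
\]
We apply this $|k|$ times, starting from $q=1$.
\end{proof}

\section{Wave packets in phase space}\label{sec:phase}

The Wigner function of two Schwartz functions $\phi,\psi$ on $\R^d$ is given at
$z=(x;\xi)\in\R^{2d}$ by
\begin{align}
\W(\phi,\psi)(z)
&=(2\pi\eps)^{-d}\int_{\R^d}\ol{\phi(x+\tfrac y2)}\,\psi(x-\tfrac y2)\,
  \e^{i\xi^Ty/\eps}\,dy\label{eq:wigner}\\
&=(\pi\eps)^{-d}\int_{\R^d}\ol{\phi(w)}\,\psi(2x-w)\,
  \e^{2i\xi^T(w-x)/\eps}\,dw .\label{eq:reflection}
\end{align}
The second line, obtained by substituting $w=x+\frac y2$, is the reflection formula
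of Grossmann and Royer \cite{G76,R77}. The rapid decay of $\phi$ permits
differentiation under the integral to any order, so $\W(\phi,\psi)$ is smooth.
Replacing $y$ by $-y$ shows that $\W(\phi,\psi)=\ol{\W(\psi,\phi)}$.

We use the lift of \cite{DKT17}, but apply it to every matrix
$U\in\C^{2d\times d}$:
\begin{equation}\label{eq:lift}
\U=\begin{pmatrix}\U_1\\ \U_2\end{pmatrix}
=\begin{pmatrix}\frac12\ol U&\frac12U\\ \Omega\ol U&-\Omega U\end{pmatrix}
\in\C^{4d\times2d}.
\end{equation}
As $\Omega$ is real, \emph{the lift of $\ol U$ is $\ol\U$}. The adjoints of the two
blocks are
\begin{equation}\label{eq:adjoints}
\U_1^*=\tfrac12\big(U^T;\,U^*\big),\qquad \U_2^*=\big(-U^T\Omega;\,U^*\Omega\big).
\end{equation}

\begin{lemma}[Ladder identity]\label{lem:ladder}
Let $U\in\C^{2d\times d}$ have the lift $\U$, and let $\phi,\psi$ be Schwartz
functions. Then, for $j=1,\dots,d$,
\[
A_j^\dagger[\U]\,\W(\phi,\psi)=\W\big(A_j^\dagger[U]\phi,\psi\big),\qquad
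A_{d+j}^\dagger[\U]\,\W(\phi,\psi)=\W\big(\phi,A_j^\dagger[U]\psi\big).
\]
\end{lemma}

\begin{proof}
Applying $x+\frac{i\eps}2\nabla_\xi$ or $\xi-\frac{i\eps}2\nabla_x$ to the factor
$\psi(2x-w)\,\e^{2i\xi^T(w-x)/\eps}$ in \eqref{eq:reflection} replaces $\psi$ by
$\widehat q\psi$ or $\widehat p\psi$, respectively. Thus, componentwise,
\[
\W(\phi,\widehat z\psi)=\big(z-\tfrac{i\eps}2\Omega\nabla_z\big)\W(\phi,\psi).
\]
Multiplication by $\frac i{\sqrt{2\eps}}U^*\Omega$ gives the second of the equations
\begin{align*}
\W\big(A^\dagger[U]\phi,\psi\big)
&=\tfrac1{\sqrt{2\eps}}\big(-iU^T\Omega z-\tfrac\eps2U^T\nabla_z\big)\W(\phi,\psi),\\
\W\big(\phi,A^\dagger[U]\psi\big)
&=\tfrac1{\sqrt{2\eps}}\big(iU^*\Omega z-\tfrac\eps2U^*\nabla_z\big)\W(\phi,\psi),
\end{align*}
and the first follows from it by exchanging $\phi$ and $\psi$ and conjugating. By
\eqref{eq:A} and \eqref{eq:adjoints}, the operators on the right are the upper and
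the lower half of $A^\dagger[\U]$.
\end{proof}

The next lemma consists of block multiplications. Only its first part enters the
proof of the invariance. The second part evaluates the matrices in the explicit
formula.

\begin{lemma}[Lifted frames]\label{lem:lift}
Let $Z,Y\in\C^{2d\times d}$ be normalised Lagrangian frames with lifts $\Z=(\Q;\P)$
and $\Y=(\X;\K)$.
\begin{enumerate}
\item $\Z$ and $\Y$ are normalised Lagrangian frames, and $\det\Q=(i/2)^d$.
\item With $B=\frac i2Z^*\Omega Y$ and $G_Z=\Omega^T\Re(ZZ^*)\Omega$, we have
$\P\Q^{-1}=2iG_Z$, and the matrices \eqref{eq:BM} of the pair $\Z,\Y$ are
\begin{equation}\label{eq:liftedBM}
\B=\begin{pmatrix}\ol B&0\\0&B\end{pmatrix},\qquad
\M=\begin{pmatrix}\frac14Y^TG_ZY&(B^*B)^T\\ B^*B&\frac14\ol{Y^TG_ZY}\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For the lifts $\U,\V$ of any two matrices $U,V$, equation \eqref{eq:adjoints} gives
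\begin{equation}\label{eq:blocks}
\U_2^*\V_1=\frac12\begin{pmatrix}-U^T\Omega\ol V&-U^T\Omega V\\
U^*\Omega\ol V&U^*\Omega V\end{pmatrix},
\end{equation}
and $\U_1^*\V_2$ is the same matrix with the signs of its diagonal blocks reversed.
Therefore,
\begin{equation}\label{eq:form}
\tfrac i2\,\U^*\Omega\V=\tfrac i2(\U_2^*\V_1-\U_1^*\V_2)
=\begin{pmatrix}\ol{\frac i2U^*\Omega V}&0\\0&\frac i2U^*\Omega V\end{pmatrix}.
\end{equation}
The choices $(U,V)=(\ol Z,Z)$ and $(Z,Z)$ show that $\Z$ is a normalised Lagrangian
frame, and the same holds for $\Y$. With $Z=(Q;P)$ and $C=PQ^{-1}$ we have
$C-\ol C=2i(QQ^*)^{-1}$ and
\[
\Q=\frac12\begin{pmatrix}\Id&\Id\\ \ol C&C\end{pmatrix}
\begin{pmatrix}\ol Q&0\\0&Q\end{pmatrix},\qquad
\det\Q=4^{-d}\det(C-\ol C)\,|\det Q|^2=(i/2)^d .
\]

For the second part, \eqref{eq:form} with $(U,V)=(Z,Y)$ is the formula for $\B$.
Equation \eqref{eq:blocks} with $U=V=Z$ says that $\Q^{-1}=i\P^*$, whence
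$\P\Q^{-1}=i\P\P^*=2iG_Z$. With $(U,V)=(Z,\ol Y)$ it gives
\[
\M=\B^*\,i\P^*\ol\X=\begin{pmatrix}B^T&0\\0&B^*\end{pmatrix}
\begin{pmatrix}D&\ol B\\ B&\ol D\end{pmatrix},\qquad D=-\tfrac i2Z^T\Omega Y .
\]
The block $B^TD=\frac14Y^T\Omega^T\ol ZZ^T\Omega Y$ is symmetric, since $\M$ is
symmetric by Lemma~\ref{lem:prefactor}. Averaging it with its transpose yields
$B^TD=\frac14Y^TG_ZY$.
\end{proof}

We write $\Phi$ instead of $\phi$ for wave packets in dimension $2d$, and abbreviate
\[
\W_{k,\ell}[Z,Y]=\W\big(\phi_k[Z,Y],\phi_\ell[Z,Y]\big).
\]

\begin{thm}[Dietert, Keller and Troppmann]\label{thm:main}
Let $Z,Y\in\C^{2d\times d}$ be normalised Lagrangian frames with lifts $\Z=(\Q;\P)$
and $\Y$. For all $k,\ell\in\N^d$,
\begin{equation}\label{eq:main}
\W_{k,\ell}[Z,Y]=(2\pi\eps)^{-d/2}\,\Phi_{(k,\ell)}[\Z,\Y].
\end{equation}
Explicitly, with $\B$ and $\M$ from \eqref{eq:liftedBM},
\begin{equation}\label{eq:explicit}
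\W_{k,\ell}[Z,Y](z)=\frac{(2\pi\eps)^{-d/2}}{\sqrt{2^{|k|+|\ell|}k!\,\ell!}}\;
q^{\M}_{(k,\ell)}\big(\tfrac1{\sqrt\eps}\B^*\Q^{-1}z\big)\,\Phi_0[\Z](z).
\end{equation}
\end{thm}

\begin{proof}
Let $F=\W(\phi_0[Z],\phi_0[Z])$. Since $A^\dagger[\ol Z]\phi_0[Z]=0$, the ladder
identity with $U=\ol Z$ gives $A^\dagger[\ol\Z]F=0$. By Lemma~\ref{lem:kernel} in
dimension $2d$, the function $F$ is a multiple of $\Phi_0[\Z]$. We compare the values
at the origin. As $\phi_0[Z]$ is even and has norm one, \eqref{eq:reflection} gives
$F(0)=(\pi\eps)^{-d}$, while $|\det\Q|=2^{-d}$ gives
$\Phi_0[\Z](0)=2^{d/2}(\pi\eps)^{-d/2}$. Hence
\[
F=(2\pi\eps)^{-d/2}\,\Phi_0[\Z].
\]
Now apply $(k!\,\ell!)^{-1/2}(A^\dagger[\Y])^{(k,\ell)}$ to both sides. The ladder
identity with $U=Y$ on the left and Definition~\ref{def:packets} on the right turn
this equation into \eqref{eq:main}. Finally, \eqref{eq:explicit} follows from
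Lemma~\ref{lem:prefactor} in dimension $2d$.
\end{proof}

\begin{remark}
For $Y=Z$ we have $B=\Id$ and $D=0$, so $\M$ exchanges the two halves of the variable
$(u;v)\in\C^{2d}$. The definition of the polynomials then gives
\[
q^{\M}_{(k,\ell)}(u;v)=\prod_{j=1}^d\,(2u_j-\partial_{v_j})^{k_j}(2v_j)^{\ell_j},
\]
which is the tensor product structure found in \cite{LT14}.
\end{remark}

\section{Example}\label{sec:example}

Two details in the notation of \cite{DKT17} need care, and both are visible in one
dimension. We take $d=1$, $\eps=1$ and the normalised Lagrangian frames $Z=(1;i)$ and
$Y=(2;i/2)$, for which $G_Z=\Id$.

\subsection{Phase of the ground state}\label{sec:ex-phase}

A constant phase of $\phi_0[Z]$ cancels in $\W_{k,\ell}[Z,Y]$, but that of
$\Phi_0[\Z]$ does not. The display preceding \cite[Theorem~11]{DKT17} identifies
$\Phi_0[\Z]$ with the positive Gaussian
$2^{d/2}(\pi\eps)^{-d/2}\e^{-z^TG_Zz/\eps}$, and by Lemma~\ref{lem:lift} so does our
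convention \eqref{eq:ground}. In the example, $\W_{0,0}[Z,Y]$ is positive and
$\det\Q=i/2$, so neither branch of $\det(\Q)^{-1/2}$ has the required phase. If one
keeps the prefactor $\det(\Q)^{-1/2}$ literally, then the right hand sides of
\eqref{eq:main} and \eqref{eq:explicit} must be multiplied by $\pm\e^{i\pi d/4}$, with
the sign depending on the branch.

\subsection{Sign in the recursion matrix}

In \cite[Lemma~10]{DKT17} the upper left block of $\M$ is printed as
$-\frac14Y^TG_ZY$. The example confirms the plus sign in \eqref{eq:liftedBM}. Here
$A^\dagger[Y]=\frac1{\sqrt2}(\frac x2-2\partial_x)$, so that
\[
\phi_2[Z,Y](x)=\tfrac1{\sqrt8}\big(\tfrac{25}4x^2-5\big)\phi_0[Z](x).
\]
The density $|\phi_0[Z]|^2$ has variance $\frac12$, and \eqref{eq:reflection} gives
\[
\pi\sqrt8\;\W_{2,0}[Z,Y](0)=\tfrac{25}8-5=-\tfrac{15}8 .
\]
In formula \eqref{eq:explicit} the same quantity is $q^{\M}_{(2,0)}(0)=-2\M_{11}$.
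This forces $\M_{11}=\frac{15}{16}$, which equals $+\frac14Y^TG_ZY$.

\appendix
\section{Wave packets with different frames}

The two column blocks of the lift \eqref{eq:lift} act on the two arguments of the
Wigner transform separately. They can therefore be chosen independently, and we
define the lift of a pair $U,U'\in\C^{2d\times d}$ by
\[
L(U,U')=\begin{pmatrix}\frac12\ol U&\frac12U'\\ \Omega\ol U&-\Omega U'\end{pmatrix}.
\]

\begin{proposition}[Different frames]
Let $Z,Y,Z',Y'\in\C^{2d\times d}$ be normalised Lagrangian frames. Then so are
$\Z=L(Z,Z')$ and $\Y=L(Y,Y')$, the overlap $s=\int\ol{\phi_0[Z]}\,\phi_0[Z']\,dx$ is
nonzero, and for all $k,\ell\in\N^d$
\[
\W\big(\phi_k[Z,Y],\phi_\ell[Z',Y']\big)
=\frac s{|s|}\,(2\pi\eps)^{-d/2}\,\Phi_{(k,\ell)}[\Z,\Y].
\]
\end{proposition}

\begin{proof}
For $\U=L(U,U')$ and $\V=L(V,V')$ the off-diagonal blocks in \eqref{eq:form} still
cancel, and the lower right block becomes $\frac i2(U')^*\Omega V'$. Since
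$\ol{L(U,U')}=L(\ol U,\ol{U'})$, both $\Z$ and $\Y$ are normalised Lagrangian frames.
Lemma~\ref{lem:ladder} holds for $\U=L(U,U')$ with $U'$ in its second equation,
because each component of $A^\dagger[\U]$ involves only one column of $\U$.

As in the proof of Theorem~\ref{thm:main}, we conclude that
$F=\W(\phi_0[Z],\phi_0[Z'])$ equals $c\,\Phi_0[\Z]$ for some $c\in\C$. Plancherel's
theorem in the variable $y$ of \eqref{eq:wigner} gives
$|c|=\|F\|_{L^2}=(2\pi\eps)^{-d/2}$. By \eqref{eq:reflection} we have
$c\,\Phi_0[\Z](0)=(\pi\eps)^{-d}s$, so $s$ is nonzero and has the same argument as
$c$. It remains to apply $(k!\,\ell!)^{-1/2}(A^\dagger[\Y])^{(k,\ell)}$ to
$F=c\,\Phi_0[\Z]$.
\end{proof}

\end{document}
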